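\documentclass[reprint,aps,prl,amsmath,amssymb]{revtex4-2}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dynamical Scales and Mass Gaps of the Gross--Neveu Model\\ at Arbitrary Chemical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-density mass gaps of the $O(2N)$ Gross--Neveu model at finite $N$, with an independent chemical potential $h_j$ for each flavor. Starting from the zero-temperature Bethe equations, we prove that every group of two or more equal chemical potentials generates exactly one scale, an explicit product of powers of $h_i\pm h_j$. The gapped particles have the mass ratios and the relativistic dispersion of smaller $SU(n)$ and $O(2n)$ Gross--Neveu models. We obtain all their masses, including the exact prefactor and the first perturbative correction. For a single chemical potential this turns the two known scales $\Lambda_\mathrm{n}$ and $\Lambda_\mathrm{c}$ into mass formulas at finite $N$, and proves the conjecture that the gaps of bound states bring no further scale.
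\end{abstract}

\maketitle

An asymptotically free theory trades its coupling for a mass scale. Dense matter changes this picture. The Fermi momenta cut off most interactions, and the few that keep running become strong far below the scale of the vacuum. Perturbation theory gives the exponents of the new scales, but it cannot give the spectrum that emerges there.

The $O(2N)$ Gross--Neveu (GN) model \cite{GN} allows one to go further. Its particles and $S$-matrix are known exactly \cite{ZZ,KT}, and its ground state at finite density follows from the Bethe ansatz \cite{PW,FNW}. We give each of its $N\ge3$ Dirac fermions its own chemical potential:
\begin{equation}
\mathcal L=\sum_{j=1}^N\bar\psi^j\bigl(i\gamma^\mu\partial_\mu+h_j\gamma^0\bigr)\psi^j
+\frac{g^2}{2}\biggl(\sum_{j=1}^N\bar\psi^j\psi^j\biggr)^{\!2}.
\end{equation}
By symmetry we may take $h_1\ge\dots\ge h_N\ge0$, and we assume $h_1>0$.

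Earlier work has focused on a single chemical potential. When all flavors share it, the large $N$ ground state is a crystal \cite{Thies}, which was recovered from the Bethe ansatz in \cite{MSWZ,MWZ}. Benini, Mamroud, Reis and Serone \cite{BMRS1,BMRS2} gave a common value $h$ to $a$ flavors only (see \cite{Thies2} for finite temperature). They found that the vacuum scale $\Lambda$ is replaced by
\begin{equation}
\label{old}
\Lambda_\mathrm{n}=2h\Bigl(\frac{\Lambda}{2h}\Bigr)^{\frac{N-1}{N-a-1}},\qquad
\Lambda_\mathrm{c}=2h\Bigl(\frac{\Lambda}{2h}\Bigr)^{\frac{2(N-1)}{a}} .
\end{equation}
These scales explain the fractional renormalons of \cite{MMR}, and at large $N$ the neutral and charged fermions have gaps $\Lambda_\mathrm{n}$ and $\frac12\Lambda_\mathrm{c}$. At finite $N$ the exponents in \eqref{old} were matched to the fermion gaps numerically, and it was conjectured in \cite{BMRS2} that bound states introduce no other scale. General $h_j$ pose a harder problem, because several Fermi seas with different endpoints interact. Its analogue in the principal chiral model has been studied at large $N$ \cite{KSZ}.

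In this Letter we find all the high-density gaps for every $N$ and every choice of the $h_j$. The particles are labeled by the simple roots $\alpha_b$ of $D_N$, where $\alpha_b\cdot h=h_b-h_{b+1}$ for $b<N$ and $\alpha_N\cdot h=h_{N-1}+h_N$. With $H=2N-2$, we write their vacuum masses as
\begin{equation}
\label{vac}
m_b=2f(1/H)\,\hL\,u_b,\qquad f(\kappa)=\frac{\Gamma(\kappa)}{\pi}\Bigl(\frac e\kappa\Bigr)^{\kappa},
\end{equation}
where $u_b=\sin(\pi b/H)$ for $b\le N-2$ and $u_{N-1}=u_N=\frac12$ for the kinks. This defines the scale $\hL$.

Call a value $x$ a \emph{cluster} if it is taken by $n\ge2$ of the $h_j$. The simple roots orthogonal to $h$ split into one subdiagram $L_x$ per cluster. If $x>0$, then $L_x=A_{n-1}$. We set $H_x=n$, assign $v=\sin(\pi r/n)$ to the $r$th node, and define
\begin{equation}
\label{Lx}
\Lambda_x^{\,n}=\frac{x^2\,\hL^H}{(2x)^n\prod_{h_j\ne x}|x^2-h_j^2|}\,.
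\end{equation}
If $x=0$, then $L_0=D_n$. We set $H_0=2n-2$, let $v$ be the vector $u$ with $N$ replaced by $n$, and define
\begin{equation}
\label{L0}
\Lambda_0^{2n-2}=\frac{\hL^H}{\prod_{h_j\neq0}h_j^2}\,.
\end{equation}

Our result concerns the limit $\ell=\log(h_1/\hL)\to\infty$ at fixed $N$ and fixed ratios $h_j/h_1$. Each particle with $\alpha_b\cdot h>0$ fills one Fermi interval. Each remaining particle $b\in L_x$ is gapped. For rapidity $\theta$ in any bounded range, its energy and momentum are
\begin{equation}
\label{disp}
\begin{aligned}
E_b&=v_bM_x\cosh(H\theta/H_x)\,\bigl[1+O(\Lambda_x/h_1)\bigr],\\
P_b&=v_bM_x\sinh(H\theta/H_x)\,\bigl[1+O(\ell^{-2})\bigr],
\end{aligned}
\end{equation}
with
\begin{equation}
\label{main}
\frac{M_x}{2f(1/H_x)\,\Lambda_x}=1+\frac{1}{2\ell}\Bigl(\frac1{H_x}-\frac1H\Bigr)+O\Bigl(\frac{\log\ell}{\ell^2}\Bigr).
\end{equation}
Thus every cluster repeats the vacuum formula \eqref{vac} with its own diagram and its own scale, and there can be up to $\lfloor N/2\rfloor$ such scales. The mass ratios within a cluster receive no logarithmic corrections.

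The only physical input is the standard set of Bethe equations recalled below. We first reduce each gap to one moment of the solution. We then compute that moment exactly in a problem with only the right Fermi points, and finally control the effect of the left ones. The second step adapts an idea of Bazhanov, Lukyanov and Tsvelik \cite{BLT}, who expressed the energy of an $SU(n)$ Kondo impurity in an arbitrary field through an algebraic curve. They obtained the crossover scale for $SU(4)\to SU(2)$, and products of level splittings are known from the scaling theory of such impurities \cite{YYH}. The gluing of sheets by Weyl reflections is familiar from ADE matrix models \cite{Kostov}. We derive what we need directly from the GN equations.

\medskip

\paragraph{Integrability.}
For ordered $h_j$ the ground state is built from the highest-weight members of the $N$ multiplets, which scatter diagonally. Write $\xi^\pm=\max(\pm\xi,0)$. The Bethe equations are \cite{PW,Fendley,MSWZ,MWZ}
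\begin{gather}
\label{BA}
\epsilon_b-\sum_cK_{bc}*\epsilon_c^+=\varpi_b\cdot h-m_b\cosh\theta,\\
1-\hat K(\omega)=e^{\pi|\omega|/H}\bigl[2\cosh(\pi\omega/H)-I\bigr]^{-1}.\nonumber
\end{gather}
Here $\varpi_b$ are the fundamental weights and $I$ is the adjacency matrix of $D_N$, so that $Iu=2\cos(\pi/H)u$. We require $\epsilon_b+m_b\cosh\theta$ to be bounded. With one sea, \eqref{BA} gives the ground-state and probe equations of \cite{BMRS1}. Let $\chi_b$ be the indicator function of the sea $\epsilon_b>0$. A particle without a sea has energy $E_b=-\epsilon_b$ and momentum $P_b=\int_0^\theta\rho_b$, where
\begin{equation}
\label{rho}
\rho_b-\sum_cK_{bc}*(\chi_c\rho_c)=m_b\cosh\theta .
\end{equation}

We use units $h_1=1$ and set $\lambda=H\theta$, $B=H\ell$ and $A_b=\alpha_b\cdot h$. Thus $\hL=e^{-B/H}$. The letter $C$ stands for constants that depend only on $N$ and the $h_j$. Introduce the kernels
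\begin{equation}
s=\frac1{4\pi\cosh(\lambda/2)},\quad
\Pi_y=\frac{y/\pi}{\lambda^2+y^2},\quad k=\Pi_\pi*s .
\end{equation}
Both $s$ and $k$ are positive, even, decreasing in $|\lambda|$, and have integral $\frac12$. We will use
\begin{equation}
\begin{gathered}
s*e^{\kappa\lambda}=\frac{e^{\kappa\lambda}}{2\cos\pi\kappa}\quad(|\re\kappa|<\tfrac12),\\
k=\frac1{2\lambda^2}+O(\lambda^{-4}),\qquad (1-k)^{-1}=1+\Pi_{2\pi}.
\end{gathered}
\end{equation}
As convolution operators, $1-K=(1-k)(1-sI)^{-1}$. The operator $1-sI$ annihilates $m\cosh\theta$ and is invertible on bounded functions. Applying it to \eqref{BA} gives the equivalent equation
\begin{equation}
\label{T}
\epsilon=T\epsilon\equiv\tfrac12A+k*\epsilon^+-s*I\epsilon^- .
\end{equation}

The map $T$ is a contraction in a suitable norm. Take $w(\lambda)=\Pi_y(\lambda-B)$ and
\begin{equation}
\|\xi\|=\sum_bu_b\int w\,|\xi_b|\,d\lambda .
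\end{equation}
We have $\Pi_\pi*w\le(1+\pi/y)w$ and $w(\lambda-t)\le(1+|t|/y+t^2/y^2)\,w(\lambda)$. Since $\cos(\pi/H)<1$, we can fix a large $y$ and some $q<1$, both independent of $B$, such that $k*w\le qw$ and $2\cos(\pi/H)\,s*w\le qw$. Hence
\begin{equation}
\label{contr}
\|k*\xi\|\le q\|\xi\|,\qquad\|s*I\xi\|\le q\|\xi\| .
\end{equation}
The identity $|\xi-\tilde\xi|=|\xi^+-\tilde\xi^+|+|\xi^--\tilde\xi^-|$ then gives $\|T\xi-T\tilde\xi\|\le q\|\xi-\tilde\xi\|$. Two solutions of \eqref{BA} differ by a bounded function, so they coincide.

For existence, choose $D$ with $D(1-\cos\frac\pi H)u\ge\frac12IA$, and consider the bounds
\begin{equation}
\label{bounds}
\tfrac12A-m\cosh\theta\le\epsilon\le A-(m\cosh\theta-Du)^+ .
\end{equation}
The map $T$ preserves order. It raises the lower bound, whose negative part is at most $m\cosh\theta$. It lowers the upper bound, whose positive part is at most $A$ and whose negative part is at least $m\cosh\theta-Du-A$. Iterating $T$ from the lower bound therefore converges to a solution obeying \eqref{bounds}. Every iterate is even and nonincreasing in $|\lambda|$, and so is the limit. It follows that particles with $A_b=0$ never condense, at any density. For large $B$, each other particle fills one symmetric interval with endpoint $\lambda=B+O(1)$.

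We also need the shape of the seas. Let $\xi=T\xi$, with $\xi^+$ bounded and $s*I\xi^-\le Z(\lambda)$. Equation \eqref{T} gives $\frac12A-Z\le\xi\le A$. Where $\xi>0$ we have $(1-k)*(A-\xi^+)=s*I\xi^-\le\min(A,Z)$. Elsewhere the left side is at most $A$, and $A\le2Z$. Applying the positive operator $(1-k)^{-1}$, we find
\begin{equation}
\label{tail}
0\le A-\xi^+\le2(1+\Pi_{2\pi})*\min(A,Z).
\end{equation}
For $\xi=\epsilon$ we can take $Z=m\cosh\theta$, so $A-\epsilon^+\le C/(1+B-|\lambda|)$ for $|\lambda|\le B$.

\medskip

\paragraph{Gapped particles.}
Fix a cluster and write $L=L_x$ and $\nu=1/H_x$. Note that $\nu>1/H$. On $L$, equation \eqref{T} is linear:
\begin{equation}
E=s*(I_LE+S),\qquad S_b=\sum_{c\notin L}I_{bc}\,\epsilon_c^- .
\end{equation}
Every node $c$ adjacent to $L$ has $A_c>0$. By \eqref{bounds}, $S$ vanishes for $|\lambda|<B-C$ and is at most $Ce^{(|\lambda|-B)/H}$. Since $I_Lv=2\cos(\pi\nu)v$, the operator $sI_L$ is a contraction in the norm $\sup|\xi_b|/(v_b\cosh\theta)$. Hence $E=G*S$, where $G$ has Fourier transform $(2\cosh\pi\omega-I_L)^{-1}$.

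The eigenvalues of $I_L$ are $2\cos\vartheta$, with $\vartheta\in(0,\pi)$ a multiple of $\pi\nu$. Each contributes its projector times $\sinh[(1-\vartheta/\pi)\lambda]/(2\pi\sin\vartheta\sinh\lambda)$. Therefore
\begin{equation}
G(\lambda)=\frac{vv^T\,e^{-\nu|\lambda|}}{2\pi|v|^2\sin\pi\nu}+O(e^{-2\nu|\lambda|}).
\end{equation}
For $L=D_2$ the top eigenvalue is degenerate, but the two components of $S$ are equal and this formula may still be used. For bounded $\lambda$ we obtain
\begin{equation}
\label{Eb}
E_b=2v_b\,\cM[\epsilon^-]\cosh\nu\lambda+O(e^{-2\nu B}),
\end{equation}
where
\begin{equation}
\cM[\xi]=\sum_{b\in L,\,c\notin L}\frac{v_bI_{bc}}{2\pi|v|^2\sin\pi\nu}\int_0^\infty\xi_c\,e^{-\nu\lambda}d\lambda .
\end{equation}
All the gaps of the cluster are thus fixed by the single number $M_x\equiv2\cM[\epsilon^-]$.

\medskip

\paragraph{One Fermi point.}
We now construct a solution $\phi$ of \eqref{T} whose seas extend to $\lambda=-\infty$. It will satisfy
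\begin{gather}
\label{phi1}
\phi^-\le Ce^{(\lambda-B)/H},\qquad\bigl|\phi+\tfrac12m\,e^{\lambda/H}\bigr|\le C,\\
\label{phi2}
\cM[\phi^-]=f(\nu)\,\Lambda_x .
\end{gather}
The construction uses the curve
\begin{equation}
\label{curve}
\Phi(p^2)=z,\qquad\Phi(X)=\frac1X\prod_{j=1}^N(X-h_j^2).
\end{equation}

Assume first that $h_1>\dots>h_N>0$. Then $\Phi$ has exactly $N$ critical points, all simple: one in each interval $(h_{b+1}^2,h_b^2)$ for $b<N$, and one on the negative axis, which we label by $b=N$. The critical values are $\sigma_bz_b$, with $z_b>0$, $\sigma_b=(-1)^b$ for $b<N$, and $\sigma_N=\sigma_{N-1}$. Adjacent nodes have opposite signs $\sigma_b$.

For $\im z>0$ the roots $X_j(z)$ of $\Phi(X)=z$ are simple and not real. We label them by $X_j(0)=h_j^2$, put $p_j=\sqrt{X_j}$ with $\re p_j>0$, and extend them continuously to real $z$. The sign of $\Phi'(h_j^2)$ shows that $(-1)^{j-1}\im p_j\ge0$.

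Follow the roots along $z=\sigma\zeta$, with $\sigma=\pm1$ and $\zeta$ increasing from zero. For each $b<N$ with $\sigma_b=\sigma$, the roots $X_b$ and $X_{b+1}$ approach each other, collide at $\zeta=z_b$, and become complex conjugate. The unpaired roots stay positive. They are $X_1$ if $\sigma=1$, and $X_N$ if $\sigma=-\sigma_N$, in which case $X_N\to0$. A conjugate pair can return to the real axis only at a critical point, and only the negative one is still available. For $\sigma=\sigma_N$, one pair lands there at $\zeta=z_N$ and splits into two negative roots, one of which tends to zero. Only one branch tends to zero as $z\to\infty$, so this pair is $X_{N-1},X_N$. For $\zeta>z_N$, then, $p_{N-1}$ and $p_N$ are imaginary and $|p_{N-1}|>|p_N|$.

We can summarize this as follows. At $z=\sigma\zeta$,
\begin{equation}
\label{rd}
\im p=-\sigma\!\!\sum_{b:\,\sigma_b=\sigma}\!\!d_b\,\alpha_b,\qquad
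\re(\alpha_b\cdot p)=r_b\ \ (\sigma_b=\sigma),
\end{equation}
where $d_b\ge0$ is supported on $\zeta\ge z_b$ and $r_b\ge0$ on $\zeta\le z_b$. We regard both as functions of $\lambda$ through $\zeta=\hL^He^\lambda$.

By Schwarz reflection, $Y_b(\zeta)=\varpi_b\cdot p(\sigma_b\zeta)$ is holomorphic off the cut $[z_b,\infty)$. It has imaginary part $-d_b$ above the cut and grows like $|\zeta|^{1/H}$. Cauchy's formula gives
\begin{equation}
Y_b(\zeta)=\varpi_b\cdot h-\frac1\pi\int\frac{\zeta\,d_b(\lambda')}{\hL^He^{\lambda'}-\zeta}\,d\lambda' .
\end{equation}
Define Laplace transforms by $\hat\xi(\kappa)=\int\xi e^{-\kappa\lambda}d\lambda$, and take $1/H<\re\kappa<1$. On the ray $\zeta=\hL^He^{\lambda+i\vartheta}$ with $0<\vartheta<2\pi$, the transform of $Y_b-\varpi_b\cdot h$ is $e^{i\kappa(\vartheta-\pi)}\hat d_b/\sin\pi\kappa$. Since $\alpha_b=2\varpi_b-\sum_cI_{bc}\varpi_c$, we have $r_b=2\re Y_b(\zeta)-\sum_cI_{bc}Y_c(-\zeta)$. Therefore
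\begin{equation}
\label{lin}
(2\cos\pi\kappa-I)\,\hat d(\kappa)=\sin(\pi\kappa)\,\hat r(\kappa).
\end{equation}
Here $\hat r=\kappa^{-1}\int e^{-\kappa\lambda}dr(\lambda)$ is the transform of $r-A$ for $0<\re\kappa<1$, and of $r$ for $\re\kappa<0$. Its only singularity in $\re\kappa<1$ is the pole $-A/\kappa$, and it is $O(1/|\kappa|)$ along vertical lines.

Equations \eqref{lin} and \eqref{T} differ by a scalar Wiener--Hopf factor, which we can supply without moving any of the $N$ endpoints. Set $\phi=\phi^+-\phi^-$, with
\begin{equation}
\label{phi}
\begin{aligned}
\phi_b^-(\lambda)&=\frac1\pi\int_0^\infty d_b(\lambda-\tau+1+\log\tau)\,\frac{d\tau}\tau,\\
\phi_b^+(\lambda)&=\frac1\pi\int_0^\pi r_b\Bigl(\lambda+1-\vartheta\cot\vartheta+\log\frac{\vartheta}{\sin\vartheta}\Bigr)d\vartheta .
\end{aligned}
\end{equation}
The argument of $d_b$ is at most $\lambda$ and that of $r_b$ is at least $\lambda$. So the two functions are nonnegative and supported on opposite sides of $\zeta=z_b$, as the notation requires. Their transforms are $f(\kappa)\hat d$ and $\tilde f(-\kappa)\hat r$, where $\tilde f(\kappa)=(\kappa/e)^\kappa/\Gamma(1+\kappa)$. The first follows from Euler's integral for $\Gamma$. The second follows from Hankel's integral for $1/\Gamma(1+\kappa)$ on the contour $\kappa(\vartheta\cot\vartheta+i\vartheta)$.

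By \eqref{lin}, the transform of $(1-sI)*\phi^-$ is $\frac12f(\kappa)\tan(\pi\kappa)\hat r(\kappa)$. This function is holomorphic for $0<\re\kappa<\frac12$ and decays like $|\kappa|^{-3/2}$, so we can move the inversion contour to $\kappa=i\omega$. There the reflection formula gives
\begin{equation}
\tfrac12f(\kappa)\tan\pi\kappa=\frac{e^{\pi|\omega|}}{2\cosh\pi\omega}\,\tilde f(-\kappa).
\end{equation}
The prefactor on the right is the Fourier transform of $1-k$, so we obtain the inversion integrand of $(1-k)*\phi^+$. The two contours pass on opposite sides of $\kappa=0$, where the integrand is $-A/(2\kappa)$ plus an integrable term. Hence $(1-sI)*\phi^-=(1-k)*\phi^+-\frac12A$, which is \eqref{T}.

Next we prove \eqref{phi1}. For $\re p\ge0$ we have $|p^2-h_j^2|\ge|p|\,|\im p|$, so \eqref{curve} implies $|\im p_j|\le|z|^{1/H}$. At large $z$, $p_N=O(|z|^{-1/2})$, while the other $p_j$ equal $H$th roots of $z$ up to $O(|z|^{-1/H})$. Thus $d_b=u'_b\hL e^{\lambda/H}+O(e^{-|\lambda-B|/H})$ for some vector $u'$. The right side of \eqref{lin} is regular at $\kappa=1/H$, which forces $u'\propto u$. For $\zeta>z_N$ we have $d_{N-1}+d_N=|p_{N-1}|$, which gives $u'=u$. Now insert this in \eqref{phi}. The leading term becomes $f(1/H)u\hL e^{\lambda/H}=\frac12me^{\lambda/H}$. The remainder stays bounded, because $d\tau/\tau$ gives uniformly bounded mass to unit intervals of $\tau-\log\tau$. This proves \eqref{phi1}, with constants that are uniform for bounded $h$.

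We can now allow equal or vanishing $h_j$, by approximating them with generic values. Continuous roots of monic polynomials with equicontinuous coefficients are locally equicontinuous. A subsequence of the $p(z)$ therefore converges locally uniformly. By dominated convergence, \eqref{T}, \eqref{phi1}, \eqref{rd} and \eqref{phi} survive in the limit.

It remains to prove \eqref{phi2}. As $z\to0$, the roots belonging to the cluster obey
\begin{equation}
\label{local}
(p-x)^{H_x}=\pm\Lambda_x^{H_x}e^\lambda\,[1+o(1)],
\end{equation}
with one extra root $p=0$ if $x=0$. This is where \eqref{Lx} and \eqref{L0} come from. Both signs occur in \eqref{local}, one for each $\sigma$. For small $\zeta$, $d_c$ vanishes whenever $A_c>0$. Then \eqref{rd} shows that $d_be^{-\nu\lambda}\to\Lambda_xv'_b$ on $L$ as $\lambda\to-\infty$, for some $v'\geq0$. By \eqref{phi}, $\phi_b^-e^{-\nu\lambda}\to f(\nu)\Lambda_xv'_b$. The argument leading to \eqref{Eb} also applies to $\phi$, and shows that this limit equals $v_b\cM[\phi^-]$. Thus $v'\propto v$.

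To normalize $v'$, note that roots with the same $\sigma_b$ are orthogonal. Square the cluster components of $\im p$ in \eqref{rd} and add the two values of $\sigma$. By \eqref{local},
\begin{equation}
2|v'|^2=\begin{cases}\sum_{j=1}^{2n}\sin^2(\pi j/n)=n,&x>0,\\[2pt]
\frac12\sum_{j=1}^{2H_0}\sin^2(\pi j/H_0)=n-1,&x=0.\end{cases}
\end{equation}
In both cases this equals $2|v|^2$. Hence $v'=v$, and \eqref{phi2} follows.

\medskip

\paragraph{Two Fermi points.}
The left Fermi points act on the right ones through the $1/\lambda^2$ tail of $k$. We show that their leading effect is to rescale all the $h_j$ by $1-\eta$, with $\eta=1/(2B)$. Define
\begin{equation}
\varphi(\lambda)=(1-\eta)\,\phi\bigl(\lambda-H\log(1-\eta)\bigr).
\end{equation}
This function solves \eqref{T} with $A$ replaced by $(1-\eta)A$, and it still obeys \eqref{phi1}. In particular, $\epsilon-\varphi$ is bounded for $\lambda>0$. Let $\mathbf 1_>$ and $\mathbf 1_<$ restrict to positive and negative $\lambda$. Subtracting the two equations and using \eqref{contr}, we get
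\begin{gather}
\|\mathbf 1_>(\epsilon-\varphi)\|\le(1-q)^{-1}\|\mathbf 1_>J\|,\\
J=\tfrac\eta2A+k*\mathbf 1_<(\epsilon^+-\varphi^+)-s*I\mathbf 1_<(\epsilon^--\varphi^-).\nonumber
\end{gather}

For $\lambda>0$ the last term of $J$ is $O(e^{-B/H})$. For $\lambda<0$, applying \eqref{tail} to $\phi$ gives $\varphi^+=A+O(1/B)$. Together with \eqref{bounds} and \eqref{tail} for $\epsilon$, this yields
\begin{equation}
\epsilon^+-\varphi^+=-A\,\mathbf 1_{\lambda<-B}+O\Bigl(\frac1B+\frac{\mathbf 1_{\lambda>-B-C}}{1+|\lambda+B|}\Bigr)
\end{equation}
on $\lambda<0$. On that half-line $w$ is $O(B^{-2})$ and has integral $O(B^{-1})$. By \eqref{contr}, the error term contributes $O(B^{-2}\log B)$ to $\|\mathbf 1_>J\|$. What is left of $J$ is
\begin{equation}
\frac{A}{4B}-A\int_{\lambda+B}^\infty k=\frac{A\,(\lambda-B)}{4B(\lambda+B)}+O(B^{-3}).
\end{equation}
Its norm on $\lambda>0$ is also $O(B^{-2}\log B)$, since $w$ is centered at $\lambda=B$.

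On $\lambda>0$, the components of $\epsilon^-$ and $\varphi^-$ that enter $\cM$ vanish for $\lambda<B-C$. For $\lambda\geq B-C$ we have $e^{-\nu\lambda}\le Ce^{-\nu B}w$. Therefore
\begin{equation}
\cM[\epsilon^-]=\cM[\varphi^-]+O\bigl(e^{-\nu B}B^{-2}\log B\bigr).
\end{equation}
By \eqref{phi2}, $\cM[\varphi^-]=(1-\eta)^{1-H\nu}f(\nu)\Lambda_x$, and $\Lambda_x$ is a fixed multiple of $e^{-\nu B}$. Expanding in $\eta$ proves \eqref{main}. With \eqref{Eb}, it also proves the first line of \eqref{disp}.

For the momentum, consider $\xi=\rho+\partial_\theta\epsilon$. It solves \eqref{rho} with right side $me^{-\theta}$. Applying $1-sI$ as before, we find that $\delta=\xi-me^{-\theta}$ satisfies
\begin{equation}
\delta=k*(\chi\delta)+s*I(1-\chi)\delta+(k-sI)*(\chi me^{-\theta}).
\end{equation}
By \eqref{contr} the solution is unique, and $\|\delta\|\le C\|\chi me^{-\theta}\|=O(B^{-2})$, because this source is concentrated near $\lambda=-B$. Outside the seas $\rho=H\partial_\lambda\epsilon^-+\xi$, so an integration by parts gives
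\begin{equation}
\cM[(1-\chi)\rho]=H\nu\,\cM[\epsilon^-]+O(e^{-\nu B}B^{-2}).
\end{equation}
The function $\rho$ is even, and on $L$ it obeys the same linear equation as $E$, with $\epsilon_c^-$ replaced by $(1-\chi_c)\rho_c$. Hence $\rho_b=H\nu\,v_bM_x\cosh(\nu\lambda)\,[1+O(B^{-2})]$. Integrating over $\theta$ completes the proof of \eqref{disp}.

\medskip

\paragraph{Perturbation theory and large $N$.}
The scales \eqref{Lx} and \eqref{L0} can be written as one product over the roots $\alpha$ of $D_N$. For any simple root $\beta$ of $L_x$,
\begin{equation}
\Lambda_x^{H_x}=c_x\,\hL^H\prod_{\alpha\cdot h>0}(\alpha\cdot h)^{-(\alpha\cdot\beta)^2/2},
\end{equation}
with $c_0=1$ and $c_x=\frac14$ for $x>0$. This has the form of a one-loop threshold rule in which each root decouples at the scale $\alpha\cdot h$. Equation \eqref{main} shows that the rule, together with the factors $f$, gives the exact leading gap.

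Now give a common value $h$ to $a$ flavors and leave the rest neutral, with $2\le a\le N-2$. Normalize $\Lambda=2\hL$, which agrees with the convention of \cite{BMRS1} at large $N$. There are two clusters, with $\Lambda_0=\frac12\Lambda_\mathrm{n}$ and $\Lambda_h=\frac14\Lambda_\mathrm{c}$. At leading order in $1/\ell$, the neutral and charged fermions have gaps
\begin{equation}
\label{two}
R_{2N-2a-2}\,\Lambda_\mathrm{n}\quad\text{and}\quad\tfrac12R_a\,\Lambda_\mathrm{c},\qquad
R_n=\frac{(en)^{1/n}}{\Gamma(1-1/n)} .
\end{equation}
For $a=N-2$ the neutral sector consists of two kinks, each with half the first value. All the other gapped particles are tied to \eqref{two} by the ratios $v_b$. This proves the conjecture of \cite{BMRS2} for the gaps of all bound states and kinks in \eqref{BA}. As $n\to\infty$ we have $R_n\to1$, in agreement with the semiclassical gaps $\Lambda_\mathrm{n}$ and $\frac12\Lambda_\mathrm{c}$.

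Triality provides a check of the prefactors at finite $N$. For $N=4$ it relates the chemical potentials $(h,0,0,0)$ and $\frac12(h,h,h,h)$, to which \eqref{L0} and \eqref{Lx} apply, respectively. Both formulas give three leading gaps, equal to $f(\frac14)(\hL^6/h^2)^{1/4}$ times $1$, $1$ and $\sqrt2$.

The gaps also have a direct thermodynamic meaning. Shift $h$ by a combination $\sum_{b\in L_x}t_b\alpha_b$ that keeps it ordered. In \eqref{BA} this only adds $t_b$ to $\epsilon_b$ for $b\in L_x$. As long as $t_b\le E_b(0)$, the seas and the free energy do not change at all. For example, two flavors forming a cluster $x>0$ keep equal densities when their chemical potentials are split to $x\pm t$, up to a threshold $t\simeq2\sqrt{2e/\pi}\,\Lambda_x$.

\medskip

In conclusion, the pair $\Lambda_\mathrm{n},\Lambda_\mathrm{c}$ is one instance of a general rule: the dense GN model generates one scale for each group of equal chemical potentials, and below the Fermi energies each group has the spectrum of a smaller GN model. We have derived these masses from the Bethe equations at finite $N$, with controlled errors. Our estimates are not uniform in $N$, nor as two distinct chemical potentials approach each other. We have also not derived the transseries of the free energy for general $h_j$. By analogy with \cite{MMR,BMRS1}, we expect its renormalons to be powers of the $\Lambda_x$, and it would be interesting to test this with the solution \eqref{phi}.

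\end{document}
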